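\documentclass[onecolumn,amsmath,amssymb,10pt,aps]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\I}{\mathbb{I}_d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Example}{Example}

\begin{document}

\title{Nearly optimal conical 2-designs and mutually unbiased generalized equiangular tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric quantum measurements are most useful when they are far from trivial. A class of conical 2-designs is known to coincide with equidistant mutually unbiased generalized equiangular tight frames, but this equivalence does not say which parameters occur. We prove the equivalence under a weaker hypothesis and then address the existence problem. In every large dimension $d$, and for arbitrary frame sizes up to $d^{1/10}$, we realize all but a fraction $d^{-1/100}$ of the admissible range of each purity parameter. In particular, informationally complete $(N,M)$-POVMs with $M\leq d^{1/10}$ can be asymptotically projective while satisfying their symmetry conditions exactly. If all frames have more than $d$ elements and a SIC POVM exists, we reach the upper bound within a factor $O(\log^3d)$. Both results extend to designs with prescribed unequal traces.
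\end{abstract}

\maketitle

\section{Introduction}

For symmetric quantum measurements, many properties of a state can be read off directly from the outcome probabilities. This underlies their use in tomography \cite{Scott}, entropic uncertainty relations \cite{Rastegin}, and entanglement detection \cite{Graydon2}. The basic examples are symmetric, informationally complete (SIC) POVMs \cite{Renes} and mutually unbiased bases (MUBs) \cite{Wootters}. Conical 2-designs \cite{Graydon} retain the symmetry of these examples while allowing operators of any rank.

This class contains general SIC POVMs \cite{Gour}, mutually unbiased measurements \cite{Kalev}, $(N,M)$-POVMs \cite{NM}, and equidistant generalized equiangular measurements \cite{GEAM}. Siudzi\'nska proved that $N$ generalized equiangular tight frames (GETFs) that span the operator space with $d^2+N-1$ elements form a conical 2-design exactly when they are mutually unbiased (MU) and equidistant \cite{Source}. She later extended this to unequal traces \cite{Weighted}. These theorems fix the trace relations, but they do not decide when positive operators with those relations exist. The purity $b$ of a frame with $M$ elements obeys
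\begin{equation}\label{range}
0<db-1\leq\min\{M,d\}-1,
\end{equation}
where $db-1=0$ corresponds to multiples of the identity. The upper bound is reached in special families, such as SIC POVMs, MUBs, and Pauli measurements; see also refs. \cite{Zauner,Bodmann}. To our knowledge, the only explicit guarantee for all dimensions and all frame sizes is existence for $db-1\leq1/(d-1)$ \cite{Graydon,Alber}, which is a vanishing part of the range. Existence near the upper bound is posed as an open problem in refs. \cite{NM,Alber}.

In this paper, we strengthen the equivalence and show how much of the range (\ref{range}) is realized. Theorem \ref{T1} removes the frame, independence, and trace-weight hypotheses of refs. \cite{Source,Weighted}. The main result is Theorem \ref{T2}, which applies to every large dimension and every admissible list of frame sizes. It gives $db-1=(1-o(1))(M-1)$ for all frames with $M\leq d^{1/10}$, which is asymptotically optimal. Theorem \ref{T3} gives $db-1$ of order $d/\log^3d$ when all frames have more than $d$ elements and a SIC POVM exists. All symmetry conditions hold exactly.

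Section 2 proves the equivalence, and Section 3 reduces existence to an eigenvalue bound for an isometry. Sections 4 and 5 construct such isometries for small and large frames, respectively. Open problems are listed in the Conclusions, and two technical derivations are given in the Appendices.

\section{Conical 2-designs vs. mutually unbiased frames}

Let $V$ be the real space of traceless Hermitian operators on $\mathbb{C}^d$, $d\geq2$, with the inner product $\Tr(XY)$. We write $\|X\|$ for the operator norm, $\|X\|_2$ for the Frobenius norm, and $|z|$ for the Euclidean norm of a vector.

\begin{Definition}(\cite{Graydon})
A finite family of non-zero operators $R_k\geq0$ is a conical 2-design if
\begin{equation}\label{conic}
\sum_kR_k\otimes R_k=\kappa_+\I\otimes\I+\kappa_-\mathbb{F}_d,\qquad\kappa_+\geq\kappa_->0,
\end{equation}
where $\mathbb{F}_d$ is the flip operator.
\end{Definition}

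A \emph{type} is a list of integers $M_1,\ldots,M_N\geq2$ with $\sum_\alpha(M_\alpha-1)=d^2-1$.

\begin{Definition}(\cite{GEAM,Source})
A maximal set of MU GETFs of a given type consists of operators $P_{\alpha,k}\geq0$, $k=1,\ldots,M_\alpha$, such that $\sum_kP_{\alpha,k}=\gamma_\alpha\I$ with $\gamma_\alpha>0$ and
\begin{equation}
\Tr P_{\alpha,k}=a_\alpha,\qquad
\Tr P_{\alpha,k}^2=b_\alpha a_\alpha^2,\qquad
\Tr(P_{\alpha,k}P_{\alpha,\ell})=c_\alpha a_\alpha^2,\qquad
\Tr(P_{\alpha,k}P_{\beta,j})=\frac{a_\alpha a_\beta}{d}
\end{equation}
for $k\neq\ell$ and $\alpha\neq\beta$, where $b_\alpha>1/d$. The set is equidistant if $S_\alpha=a_\alpha^2(b_\alpha-c_\alpha)$ does not depend on $\alpha$.
\end{Definition}

Each $b_\alpha$ satisfies eq. (\ref{range}) with $M=M_\alpha$. Rescaling the frames makes any such set equidistant without changing the $b_\alpha$.

We use the following form of the Bloch description of designs \cite{Graydon}.

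\begin{Proposition}\label{bloch}
Write non-zero operators $R_k\geq0$ as $R_k=X_k+w_k\I/d$ with $X_k\in V$. They form a conical 2-design with parameter $\kappa_->0$ if and only if
\begin{equation}\label{tight}
\sum_kw_kX_k=0,\qquad \sum_kX_k\Tr(X_kY)=\kappa_-Y\quad\text{for all }Y\in V.
\end{equation}
In this case, $d\kappa_++\kappa_-=\frac1d\sum_kw_k^2$.
\end{Proposition}

\begin{proof}
The identity in eq. (\ref{conic}) is equivalent to $\sum_kR_k\Tr(R_kY)=\kappa_+\Tr(Y)\I+\kappa_-Y$ for all $Y$. Evaluating this on $\I$ and on $V$ gives the stated conditions. The inequality $\kappa_+\geq\kappa_-$ is automatic, because $\sum_k\Tr R_k^2\leq\sum_kw_k^2$ reads $d\kappa_++d^2\kappa_-\leq d^2\kappa_++d\kappa_-$.
\end{proof}

For a family divided into blocks $\mathcal{R}_\alpha=\{R_{\alpha,k};\,k=1,\ldots,M_\alpha\}$, define
\begin{equation}
w_{\alpha,k}=\Tr R_{\alpha,k},\qquad \kappa_\alpha=\frac1d\sum_kw_{\alpha,k}^2,\qquad
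\rho_\alpha=\frac{\max_kw_{\alpha,k}}{\min_kw_{\alpha,k}}.
\end{equation}

\begin{Theorem}\label{T1}
Let $\mathcal{R}$ consist of $N$ blocks of $M_\alpha\geq2$ non-zero semi-positive operators, and assume that $\I$ lies in the span of each block. If $\mathcal{R}$ is a conical 2-design, then $|\mathcal{R}|\geq d^2+N-1$. If $|\mathcal{R}|=d^2+N-1$, then $\mathcal{R}$ is a conical 2-design with parameter $\kappa_->0$ if and only if
\begin{equation}\label{gram}
\Tr(R_{\alpha,k}R_{\beta,\ell})=\frac{w_{\alpha,k}w_{\beta,\ell}}{d}
+\kappa_-\delta_{\alpha\beta}\left(\delta_{k\ell}-\frac{w_{\alpha,k}w_{\alpha,\ell}}{d\kappa_\alpha}\right).
\end{equation}
Each block is then linearly independent and satisfies $\sum_kw_{\alpha,k}R_{\alpha,k}=\kappa_\alpha\I$. If, in addition, every block sums to a multiple of $\I$, then $\mathcal{R}$ is a maximal set of equidistant MU GETFs.
\end{Theorem}

\begin{proof}
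Let $V_\alpha$ be the span of the traceless parts $X_{\alpha,k}$. Since $\I$ is in the span of the block, $\dim V_\alpha=\dim\mathrm{span}\,\mathcal{R}_\alpha-1\leq M_\alpha-1$. For a design, the $V_\alpha$ together span $V$, which gives the bound on $|\mathcal{R}|$.

In the case of equality, the blocks are linearly independent and the sum of the $V_\alpha$ is direct. Hence eq. (\ref{tight}) splits into
\[
\sum_kw_{\alpha,k}X_{\alpha,k}=0,\qquad
\sum_\ell X_{\beta,\ell}\Tr(X_{\beta,\ell}Y)=\kappa_-\delta_{\alpha\beta}Y\quad\text{for }Y\in V_\alpha.
\]
For $\beta\neq\alpha$, the inner product of the second identity with $Y$ shows that $V_\beta\perp V_\alpha$. For $\beta=\alpha$, that identity says that the Gram matrix of the $X_{\alpha,k}/\sqrt{\kappa_-}$ is a projector of rank $M_\alpha-1$. By the first identity, its kernel is spanned by $(w_{\alpha,k})_k$. This proves eq. (\ref{gram}) and the weighted sum rule.

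Conversely, eq. (\ref{gram}) says that the Gram matrix of all $X_{\alpha,k}/\sqrt{\kappa_-}$ is a projector of rank $d^2-1$ that annihilates the vector of traces. This implies eq. (\ref{tight}).

Finally, if a block sums to a multiple of $\I$, the constant vector lies in the kernel of its Gram matrix, so its traces are equal. Eq. (\ref{gram}) then gives the GETF relations with $S_\alpha=\kappa_-$.
\end{proof}

We call the designs in eq. (\ref{gram}) \emph{designs of type} $(M_1,\ldots,M_N)$. The inequalities $\Tr(R_{\alpha,k}R_{\alpha,\ell})\geq0$ and $\Tr R_{\alpha,k}^2\leq w_{\alpha,k}^2$ give the known necessary condition \cite{Source,Weighted}
\begin{equation}\label{nec}
\frac{\kappa_\alpha}{\kappa_-}\geq\max\left\{1,\frac{M_\alpha-1}{d-1}\right\}.
\end{equation}
Since $\sum_\alpha\kappa_\alpha=d\kappa_++\kappa_-$, every such design has $\kappa_+/\kappa_-\geq\max\{1,(N-1)/d\}$.

\section{Frames from isometries}

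Fix a type. Let $\K_M$ be the space of zero-sum vectors in $\R^M$, and put $\K=\bigoplus_\alpha\K_{M_\alpha}$, so that $\dim\K=\dim V$. The \emph{vertices} of $\K_M$ are the vectors $v_k=e_k-\mathbf{1}/M$. We denote the vertices of the summands of $\K$ by $v_{\alpha,k}$. There are at most $2d^2$ of them.

\begin{Proposition}\label{iso}
Let $T:\K\to V$ be a linear isometry with $Tv_{\alpha,k}\geq-\lambda_\alpha\I$ for all $\alpha$ and $k$. Then:
\begin{itemize}
\item[(i)] a maximal set of MU GETFs exists for all $\gamma_\alpha>0$ and all $b_\alpha$ with
$0<db_\alpha-1\leq(M_\alpha-1)/(dM_\alpha\lambda_\alpha^2)$;
\item[(ii)] a design of the given type exists for all traces $w_{\alpha,k}>0$ and all $\kappa_->0$ with
$\kappa_\alpha/\kappa_-\geq\rho_\alpha^6\,dM_\alpha\lambda_\alpha^2$.
\end{itemize}
\end{Proposition}

\begin{proof}
For (i), take $P_{\alpha,k}=(\gamma_\alpha/M_\alpha)(\I+t_\alpha Tv_{\alpha,k})$ with $0<t_\alpha\leq1/\lambda_\alpha$. These operators are semi-positive and satisfy the required relations with $db_\alpha-1=t_\alpha^2(1-1/M_\alpha)/d$.

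For (ii), we work in one block and drop the index $\alpha$ from $M$, $\rho$, and $\lambda$. Let $\hat w$ be the unit vector along $(w_k)_k$, and let $u=\mathbf{1}/\sqrt M$. The reflection $U$ in the hyperplane orthogonal to $\hat w+u$ sends $u$ to $-\hat w$. Therefore, the projections $y_k$ of $Ue_k$ onto $\K_M$ have the Gram matrix $\delta_{k\ell}-\hat w_k\hat w_\ell$. Using $\sum_\ell v_\ell=0$, we obtain
\[
y_k=v_k+\frac{\hat w_k+M^{-1/2}}{1+\hat w\cdot u}\sum_\ell(\hat w_{\max}-\hat w_\ell)v_\ell .
\]
The coefficients are non-negative. Their sum is at most $1+(\rho+1)(\rho-1)=\rho^2$, because $\hat w_{\max}\leq\rho\hat w_{\min}\leq\rho M^{-1/2}$. Thus $Ty_k\geq-\rho^2\lambda\I$. Since $w_k\geq\rho^{-1}\sqrt{d\kappa_\alpha/M}$, the operators $R_k=\sqrt{\kappa_-}\,Ty_k+w_k\I/d$ are semi-positive. They satisfy eq. (\ref{gram}) and $\sum_kw_kR_k=\kappa_\alpha\I$, so Theorem \ref{T1} applies.
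\end{proof}

From now on, $d$ exceeds a sufficiently large absolute constant. The letter $C$ denotes absolute constants that may change from line to line.

\section{Frames with few elements}

For $M\leq d$, the best possible value in Proposition \ref{iso} is $\lambda=1/\sqrt{dM}$. To approach it, we first map $\K$ into off-diagonal matrices, using slightly fewer matrix entries than the dimension count requires. This gives a partial isometry with the right eigenvalue bound whose kernel has small overlap with every vertex. We then map the kernel at random onto the unused part of $V$.

We refer to the indices of the standard basis of $\mathbb{C}^d$ as \emph{points}. Given disjoint sets of points, called \emph{parts}, let $\mathcal{E}$ be the space of Hermitian matrices supported on pairs of distinct points from the same part. Its dimension $E$ is the number of such ordered pairs.

The first construction labels the points so that certain differences are distinct. This idea is used for weighted projective 2-designs by Roy and Scott \cite{Roy} and by Jasper and Mixon \cite{Jasper}. Primes congruent to $1$ modulo a given integer are used for approximate MUBs in ref. \cite{Klappenecker}.

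\begin{Proposition}\label{phase}
Let $q\equiv1\pmod M$ be a prime power, let $p>M$ be a prime, and put $L=qp$. Partition the points into at most $(q-1)p/M$ parts with at most $M$ points each. Then there is a partial isometry $T_0$ from $\K_M^{\oplus L}$ onto $\mathcal{E}$ such that every vertex $v$ satisfies
\begin{equation}
T_0v\geq-\frac{\I}{\sqrt{ML}},\qquad \|T_0v\|_2^2=\frac{E}{ML}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\zeta$ have order $M$ in the multiplicative group of the field $\mathrm{GF}(q)$. Label the parts by distinct pairs $(c,j)$, where $c$ belongs to a fixed set of coset representatives of $\langle\zeta\rangle$ and $j\in\Z_p$. Label the points of each part by distinct $x\in\{0,\ldots,M-1\}$. In the additive group $G=\mathrm{GF}(q)\times\Z_p$, put $g_{c,j}(x)=(c\zeta^x,jx)$. For a character $\chi$ of $G$ and $t\in\Z_M$, define $Y_{\chi,t}\in\mathcal{E}$ by the entries
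\begin{equation}\label{Y}
\frac{1}{\sqrt{ML}}\,\chi\big(g_{c,j}(x)-g_{c,j}(y)\big)\,e^{2\pi it(x-y)/M},\qquad x\neq y,
\end{equation}
in the part $(c,j)$.

The position $(c,j,x,y)$ is determined by the residue $s=x-y\bmod M$ and the difference $g_{c,j}(x)-g_{c,j}(y)$. Indeed, the first coordinate of this difference is $c\zeta^y(\zeta^s-1)$, which determines $c$ and $y$, and hence $x$. The second coordinate $j(x-y)$ then determines $j$, as $0<|x-y|<p$.

Consequently, the entries (\ref{Y}), viewed as functions of $(\chi,t)$, are distinct normalized characters and so are orthonormal. This gives $\sum_{\chi,t}[\Tr(Y_{\chi,t}Z)]^2=\|Z\|_2^2$ for every $Z\in\mathcal{E}$. Also, $\sum_tY_{\chi,t}=0$. Therefore, $T_0v_{\chi,t}=Y_{\chi,t}$ defines a partial isometry onto $\mathcal{E}$. The matrix $Y_{\chi,t}+\I/\sqrt{ML}$ is a direct sum of semi-positive rank-one matrices, and $Y_{\chi,t}$ has $E$ non-zero entries, each of modulus $1/\sqrt{ML}$.
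\end{proof}

Proposition \ref{phase} treats exactly $L$ frames at a time. A simpler construction handles any remainder.

\begin{Proposition}\label{rest}
Let $p'>M$ be a prime, and take $p'$ disjoint parts with exactly $M$ points each. Then there is an isometry $T_0:\K_M^{\oplus p'}\to\mathcal{E}$ with $T_0v\geq-\I/(M\sqrt{p'})$ for every vertex $v$.
\end{Proposition}

\begin{proof}
For $a\in\Z_{p'}$ and $t\in\Z_M$, let $Y_{a,t}$ have the entries
\[
\frac{1}{M\sqrt{p'}}\,e^{2\pi iaj(x-y)/p'}e^{2\pi it(x-y)/M},\qquad x\neq y,
\]
in the part $j\in\Z_{p'}$. Summing first over $j$ gives $\Tr(Y_{a,t}Y_{a',t'})=\delta_{aa'}(\delta_{tt'}-1/M)$. Hence $T_0v_{a,t}=Y_{a,t}$ is an isometry. The eigenvalue bound follows as before.
\end{proof}

The next step is a randomized Naimark dilation.

\begin{Proposition}\label{complete}
Let $T_0:\K\to V$ be a partial isometry, and let $K$ be the projector onto its kernel. Let $A_1,\ldots,A_m$ be an orthonormal basis of the orthogonal complement $\mathcal{L}$ of its range, and put $\sigma^2=\|\sum_iA_i^2\|$. If $m\geq d$, then there is an isometry $T:\K\to V$ such that every vertex satisfies
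\begin{equation}
\|Tv-T_0v\|\leq C\sigma\sqrt{\frac{\log d}{m}}\;|Kv|.
\end{equation}
\end{Proposition}

\begin{proof}
The kernel has dimension $m$, since $\dim\K=\dim V$. Choose a Haar-random isometry $J$ from the kernel onto $\mathcal{L}$. Then $T=T_0+JK$ is an isometry. For a fixed $v$, the operator $JKv$ is distributed as $|Kv|\,Z/\|Z\|_2$, where $Z=\sum_ig_iA_i$ with independent standard Gaussians $g_i$.

The matrix Gaussian series inequality \cite[Theorem 4.1]{Tropp} states that $\Pr(\|Z\|\geq t)\leq2d\,e^{-t^2/(2\sigma^2)}$. The chi-square tail bound gives $\Pr(\|Z\|_2^2\leq m/4)\leq e^{-m/4}$. Take $t^2=2\sigma^2\log(16d^3)$. The total failure probability over all vertices is at most $1/4+2d^2e^{-d/4}<1$.
\end{proof}

It remains to distribute the matrix entries among the frames. We use two results on primes:
\begin{itemize}
\item[(P1)] For large $x$, the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}. Hence there are primes on both sides of $x$ within relative distance $2x^{-0.475}$.
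\item[(P2)] There is a prime $q_0\equiv1\pmod M$ with $q_0\leq CM^{5.5}$ \cite{HB}.
\end{itemize}
Put $\eta=d^{-1/8}$ and $Q=\lfloor d^{1/10}\rfloor$. The following statement is proved in Appendix A.

\begin{Proposition}\label{cliques}
Let $n\geq\sqrt d/2$, $n\leq d$, and $2\leq M\leq Q$. There are partitions $\pi_1,\ldots,\pi_h$ of an $n$-element set such that:
\begin{itemize}
\item[(i)] each has at most $(1+\eta)n/M$ parts, all of size at most $M$;
\item[(ii)] no pair of elements shares a part in two different partitions;
\item[(iii)] every element shares a part with at least $(1-\eta)n$ other elements.
\end{itemize}
In particular, $h(M-1)\geq(1-\eta)n$.
\end{Proposition}

\begin{Proposition}\label{small}
For every type, there is an isometry as in Proposition \ref{iso} with
\begin{equation}
dM_\alpha\lambda_\alpha^2\leq1+d^{-1/100}\quad\text{if }M_\alpha\leq Q,\qquad
d\lambda_\alpha^2\leq\frac{C\log d}{Q}\quad\text{if }M_\alpha>Q.
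\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: groups and directions.} Divide the indices of each frame with $M_\alpha>Q$ into \emph{groups} with sizes between $\lfloor Q/2\rfloor$ and $Q$. Every other frame is a single group. A group of size $M$ defines a subspace $\K_M\subset\K$. These subspaces are orthogonal, and we set $T_0=0$ on the orthogonal complement of their sum.

Choose a prime $r\in[\sqrt d,2\sqrt d]$ and put $n=\lceil d/r\rceil$, so that $\sqrt d/2\leq n\leq r\leq4n$. Place the $d$ points in the grid $\{0,\ldots,n-1\}\times\Z_r$, with all columns full except possibly the last. For each slope $a\in\Z_r$, the $r$ lines $\{(u,au+z)\}_u$, $z\in\Z_r$, partition the points. We call this partition a \emph{direction}. Each line has $n-1$ or $n$ points, and two points in different columns lie on exactly one line.

\emph{Step 2: assigning the groups.} Fix a group size $M$. Take $q_0$ from (P2), and let $q$ be the least power of $q_0$ that exceeds $1/\eta$. Then $q\leq Cd^{0.55}$. Let $p$ be the least prime with $(q-1)p\geq(1+4\eta)d$. We have $p\geq d^{0.45}/C>M$, and (P1) gives
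\begin{equation}\label{L}
(1+4\eta)d\leq(q-1)p<L=qp\leq(1+C\eta)d.
\end{equation}

Apply Proposition \ref{cliques} to the set of columns. Using $\pi_i$ on every line of one direction partitions all points into at most $(1+\eta)rn/M\leq(1+2\eta)d/M$ parts. By eq. (\ref{L}), Proposition \ref{phase} assigns $L$ groups to this partition. Convexity gives
\[
E\geq d\left(\frac{M}{1+2\eta}-1\right)\geq(1-4\eta)d(M-1).
\]
Hence a vertex $v'$ of any of these groups has $|Kv'|^2=1-1/M-E/(ML)\leq C\eta$.

We assign the groups of size $M$ in batches of $L$, using all $h$ partitions of one direction before starting a new direction. A direction is \emph{full} if all $h$ partitions are used. At most one direction is partly used for each $M$.

Fewer than $L$ groups remain. Any direction contains $r\lfloor(n-1)/M\rfloor\geq(d-rM)/M$ disjoint $M$-point subsets of its lines. By (P1), we can choose a prime number $p'$ of them with $Mp'\geq(1-\eta)d$. Proposition \ref{rest} therefore accommodates the remaining groups in at most $2M$ new directions, and their vertices have $Kv'=0$.

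In both cases, the vertices of a group of size $M$ satisfy
\begin{equation}\label{group}
T_0v'\geq-\frac{1+\eta}{\sqrt{dM}}\,\I,\qquad |Kv'|^2\leq C\eta.
\end{equation}

\emph{Step 3: there are enough directions.} The groups in a full direction have total dimension
\[
hL(M-1)\geq(1-\eta)(1+4\eta)nd\geq(1+2\eta)d^2/r.
\]
All groups together have dimension less than $d^2$, so at most $(1-\eta)r$ directions are full. The other used directions number at most $\sum_{M=2}^Q(2M+1)\leq3Q^2\leq\eta r/2$. Thus the assignment is possible, and the number $s$ of unused directions satisfies $s\geq\eta r/2\geq3Q^2$. Different batches occupy disjoint matrix entries. Therefore, $T_0:\K\to V$ is a partial isometry.

\emph{Step 4: the unused space.} The space $\mathcal{L}$ contains all off-diagonal Hermitian matrices supported on lines of the unused directions. Hence $m\geq sd(n-2)$.

On the other hand, every element of $\mathcal{L}$ vanishes on the entries covered in full directions. In any row, the number of other entries, including the diagonal one, is at most
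\[
r+(s+3Q^2)n+\eta nr\leq Csn.
\]
The three terms come from the column, the directions that are not full, and the pairs missed by Proposition \ref{cliques}. Consider all Hermitian matrices supported on these other entries. For the standard orthonormal basis of this space, the sum of squares is diagonal and counts the entries in each row. This sum does not depend on the orthonormal basis, and it can only decrease on passing to the subspace $\mathcal{L}$. So $\sigma^2\leq Csn\leq Cm/d$, and Proposition \ref{complete} gives an isometry with
\begin{equation}\label{error}
\|Tv-T_0v\|\leq C\sqrt{\frac{\log d}{d}}\;|Kv|.
\end{equation}

\emph{Step 5: the eigenvalue bounds.} If $M_\alpha\leq Q$, then eqs. (\ref{group}) and (\ref{error}) allow us to take
\[
\sqrt{dM_\alpha}\,\lambda_\alpha=1+C\sqrt{\eta M_\alpha\log d}\leq1+Cd^{-1/80}\sqrt{\log d}.
\]
This proves the first bound. If $M_\alpha>Q$, write $v_{\alpha,k}=v'+z$, where $v'$ is the corresponding vertex of its group, of size $M$. The vector $z$ is constant on every group, so $T_0z=0$, and $|z|^2\leq1/M\leq C/Q$. Thus $|Kv_{\alpha,k}|^2\leq C/Q$, and the same two equations give the second bound.
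\end{proof}

Propositions \ref{iso} and \ref{small} together yield the main result.

\begin{Theorem}\label{T2}
There are absolute constants $d_0$ and $C$ such that the following holds for every $d\geq d_0$ and every type. A maximal set of MU GETFs exists for all $\gamma_\alpha>0$ and all $b_\alpha$ with
\begin{equation}
0<db_\alpha-1\leq
\begin{cases}
(1-d^{-1/100})(M_\alpha-1), & M_\alpha\leq d^{1/10},\\[2pt]
d^{1/10}/(C\log d), & M_\alpha>d^{1/10}.
\end{cases}
\end{equation}
If all $M_\alpha\leq d^{1/10}$, then a conical 2-design of this type exists for all positive traces and all $\kappa_->0$ with
\begin{equation}
\kappa_\alpha/\kappa_-\geq(1+d^{-1/100})\rho_\alpha^6 .
\end{equation}
In particular, every ratio $\kappa_+/\kappa_-\geq(1+d^{-1/100})N/d$ then occurs, whereas no ratio below $(N-1)/d$ does.
\end{Theorem}

For small frames with equal traces, the necessary conditions (\ref{range}) and (\ref{nec}) are therefore asymptotically sufficient. For unequal traces with bounded $\rho_\alpha$, condition (\ref{nec}) is sufficient up to a constant factor.

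\begin{Example}
Take $M_\alpha=M$ and $\gamma_\alpha=1$, which gives an informationally complete $(N,M)$-POVM with the parameter $x=\Tr P_{\alpha,k}^2\leq d/M$. For $d\geq d_0$ and $M\leq d^{1/10}$, Theorem \ref{T2} realizes $x=(1-d^{-1/100})d/M$ whenever $M-1$ divides $d^2-1$. For instance, with $M=6$ and $d\equiv\pm1\pmod5$, we obtain $x\sim d/6$. The sufficient condition of ref. \cite{Alber} reaches $x\sim d/36$, which is asymptotically the value for the trivial measurement.
\end{Example}

\begin{Example}
Some restriction on the frame sizes is needed for asymptotic sharpness. Suppose that $M_\alpha=2d/3$ and $\gamma_\alpha=1$. Then $0\leq P_{\alpha,k}\leq\I$ and $\Tr P_{\alpha,k}=3/2$, so $\Tr P_{\alpha,k}^2\leq5/4$. Hence $b_\alpha\leq5/9$, while eq. (\ref{range}) allows $2/3$.
\end{Example}

\section{Frames with many elements}

Now assume that all $M_\alpha>d$, so that $N\leq d-1$. Assume also that a SIC POVM exists, given by rank-one projectors $\Pi_\ell=|\psi_\ell\rangle\langle\psi_\ell|$. The operators
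\begin{equation}\label{F}
F_\ell=\sqrt{\frac{d+1}{d}}\left(\Pi_\ell-\frac{\I}{d}\right),\qquad \ell=1,\ldots,d^2,
\end{equation}
satisfy $\Tr(F_jF_\ell)=\delta_{j\ell}-1/d^2$, $\|F_\ell\|\leq1$, and $F_\ell\geq-2\I/d$. They supply $d^2$ of the $d^2+N-1$ vertices we need. We make room for the others with the following linear-fractional formula, familiar from the theory of unitary colligations.

\begin{Proposition}\label{swap}
Let $A,B:\R^r\to V$ be isometries such that $B^*A$ has norm less than $1$. Then
\begin{equation}
OX=X+(A-B)y,\qquad y=(1-B^*A)^{-1}B^*X,
\end{equation}
maps $(\mathrm{ran}\,A)^\perp$ isometrically into $(\mathrm{ran}\,B)^\perp$.
\end{Proposition}

\begin{proof}
The definition of $y$ gives $B^*OX=0$. Both sides of $X+Ay=OX+By$ are orthogonal sums, so $\|X\|_2^2+|y|^2=\|OX\|_2^2+|y|^2$.
\end{proof}

\begin{Proposition}\label{large}
Under the above assumptions, there is an isometry as in Proposition \ref{iso} with $\lambda_\alpha\leq C(\log d)^{3/2}/d$ for all $\alpha$.
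\end{Proposition}

\begin{proof}
For $N=1$, take $Tv_\ell=F_\ell$. So let $r=N-1\geq1$.

\emph{Step 1: the additional vertices.} In a Haar-random orthonormal basis, $\Pr(|\langle i|\psi_\ell\rangle|^2>t)=(1-t)^{d-1}$. By a union bound, we can fix a basis in which $|\langle i|\psi_\ell\rangle|^2\leq C\log d/d$ for all $i$ and $\ell$. For $i=1,\ldots,r$, define
\[
f_i=|i\rangle\langle i|-\frac{\I}{d},\qquad
\phi_i=f_i+\theta\sum_{j=1}^rf_j,\qquad
\theta=\frac1r\left(\pm\frac{1}{\sqrt{1-r/d}}-1\right).
\]
We take the plus sign if $r\leq d/2$ and the minus sign otherwise. Since $\Tr(f_if_j)=\delta_{ij}-1/d$, the $\phi_i$ are orthonormal. The eigenvalues of $\sum_jf_j$ are $1-r/d$ and $-r/d$, which gives $\phi_i\geq-5\I/d$ in both cases.

Put $Be_i=\phi_i$ and $x_\ell=B^*F_\ell$. On $V$, the projector $BB^*$ deletes the off-diagonal entries and averages the last $d-r$ diagonal entries. Consequently,
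\begin{equation}\label{x}
\|Bx_\ell\|\leq\frac{C\log d}{d},\qquad
|x_\ell|^2\leq2\sum_i|\langle i|\psi_\ell\rangle|^4\leq\frac{C\log d}{d}.
\end{equation}

\emph{Step 2: distributing the SIC.} Divide $\{1,\ldots,d^2\}$ into sets $D_\alpha$ of sizes $m_1=M_1$ and $m_\alpha=M_\alpha-1$ for $\alpha\geq2$. All these sizes are at least $d$. For a permutation $\pi$, put $Wc=\sum_jc_jF_{\pi(j)}$. This map annihilates constant vectors and is an isometry on zero-sum vectors.

Fix an isometry $H$ from $\R^r$ onto the zero-sum vectors that are constant on every $D_\alpha$, and put $A=WH$. The mean of $F_{\pi(j)}$ over $j\in D_\alpha$ equals $Az_\alpha$, where $z_\alpha$ does not depend on $\pi$ and $|z_\alpha|\leq d^{-1/2}$. In Appendix B, we show that $\pi$ can be chosen so that
\begin{equation}\label{perm}
\|B^*A\|\leq C\sqrt{\frac{\log d}{d}},\qquad
\|Az\|\leq\frac{C\log d}{\sqrt d}\,|z|\quad\text{for all }z\in\{z_\alpha\}\cup\{x_\ell\}.
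\end{equation}

\emph{Step 3: the isometry.} Identify the indices of the frame $\alpha$ with $D_\alpha$, together with one additional index $*$ if $\alpha\geq2$. Then $\K$ is the orthogonal sum of the zero-sum spaces of the sets $D_\alpha$ and the lines $\R v_{\alpha,*}$. On these zero-sum spaces, put $T=OW$, with $O$ from Proposition \ref{swap}. This is well defined because $W$ maps them into $(\mathrm{ran}\,A)^\perp$. On the lines, put $Tv_{\alpha,*}=|v_{\alpha,*}|\phi_{\alpha-1}\geq-5\I/d$. The resulting map $T$ is an isometry.

Let $j\in D_\alpha$ and $\ell=\pi(j)$. We have
\[
Tv_{\alpha,j}=O(F_\ell-Az_\alpha)-\frac{1}{m_\alpha}Tv_{\alpha,*}.
\]
The last term is absent for $\alpha=1$ and has norm at most $1/d$ otherwise. For $X=F_\ell-Az_\alpha$, the vector $y$ in Proposition \ref{swap} satisfies
\[
y-x_\ell=(1-B^*A)^{-1}B^*A(x_\ell-z_\alpha).
\]
Eqs. (\ref{x}) and (\ref{perm}) give $|y-x_\ell|\leq C\log d/d$. Hence
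\[
\|OX-F_\ell\|\leq\|Az_\alpha\|+\|Ax_\ell\|+\|Bx_\ell\|+2|y-x_\ell|\leq\frac{C(\log d)^{3/2}}{d}.
\]
Together with $F_\ell\geq-2\I/d$, this proves the claim.
\end{proof}

Applying Proposition \ref{iso} once more, we obtain our last result.

\begin{Theorem}\label{T3}
There are absolute constants $d_0$ and $C$ such that the following holds. Let $d\geq d_0$, suppose that a SIC POVM exists in dimension $d$, and take any type with all $M_\alpha>d$. Then a maximal set of MU GETFs exists for all $\gamma_\alpha>0$ and all $b_\alpha$ with
\begin{equation}
0<db_\alpha-1\leq\frac{d}{C\log^3d}.
\end{equation}
A conical 2-design of this type exists for all positive traces and all $\kappa_->0$ with $\kappa_\alpha/\kappa_-\geq C\rho_\alpha^6(M_\alpha/d)\log^3d$.
\end{Theorem}

For bounded $\rho_\alpha$, both statements are within a factor $O(\log^3d)$ of the necessary conditions (\ref{range}) and (\ref{nec}). Existence of SIC POVMs in every dimension has recently been announced by Radchenko and Wheeler, building on refs. \cite{RW,AFK}; see the account in ref. \cite{Varadarajan}. Granting that result, Theorem \ref{T3} applies to all large $d$. Theorems \ref{T1} and \ref{T2} do not depend on it.

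\section{Conclusions}

We have shown that the equivalence between conical 2-designs and mutually unbiased frames needs only one structural assumption besides the number of elements: each block spans the identity. We have also shown that the objects on both sides exist far from the trivial measurement. For frames with at most $d^{1/10}$ elements, the admissible range of the purity is realized asymptotically in full, in every large dimension and for any mixture of frame sizes. For types with all sizes above $d$, a SIC POVM yields the full range up to a logarithmic factor. The same isometries produce inhomogeneous designs with prescribed traces, which addresses the request for general constructions in ref. \cite{Source}.

Several questions remain open. We have not determined the optimal order of the purity for sizes between $d^{1/10}$ and $d$, or for large frames in types that also contain small ones. For these frames, we prove only the bound of order $d^{1/10}/\log d$ in Theorem \ref{T2}. We do not know whether asymptotic sharpness holds for all $M_\alpha=o(d)$, or whether the logarithm in Theorem \ref{T3} can be removed. Finally, both constructions contain a random step, and we have not estimated $d_0$. Explicit versions for moderate dimensions would be useful in applications.

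\appendix

\section{Proof of Proposition \ref{cliques}}

We iterate the standard construction of a resolvable transversal design. Put $n_0=n$. As long as $n_{i-1}>\eta n$, let $n_i$ be the least prime with $n_i\geq n_{i-1}/M$. At each step,
\[
n_{i-1}/M>\eta n/Q\geq d^{0.275}/2>M.
\]
Since $0.275\cdot0.475>0.13$, (P1) gives $Mn_i\leq(1+Cd^{-0.13})n_{i-1}$. In particular, $n_i\leq\frac23n_{i-1}$, so the process ends after $O(\log d)$ steps. For large $d$, every step therefore satisfies
\begin{equation}\label{growth}
M^in_i\leq(1+Cd^{-0.13}\log d)\,n\leq(1+\eta)n.
\end{equation}

Before step $i$, the set is divided into at most $M^{i-1}$ cells with at most $n_{i-1}$ elements each. Initially, there is one cell. Embed every cell in its own copy of $\{0,\ldots,M-1\}\times\Z_{n_i}$. For each slope $a\in\Z_{n_i}$, the lines $\{(u,au+z)\}_u$ in all cells form one partition. It has at most $M^{i-1}n_i$ parts, each of size at most $M$. By eq. (\ref{growth}), this proves (i).

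Because $n_i$ is a prime greater than $M$, the partitions of step $i$ cover exactly once every pair that lies in the same cell but in different columns. They cover no other pair. The columns become the cells of the next step, which proves (ii). At the end, the only uncovered pairs lie in cells with at most $\eta n$ elements, which proves (iii). Each partition joins an element to at most $M-1$ others, so $h(M-1)\geq(1-\eta)n$.

\section{Choice of the permutation}

We use the Bernstein inequality for combinatorial matrix sums \cite[Corollary 10.3]{Mackey}. Let $Y_{j\ell}$, $1\leq j,\ell\leq n$, be Hermitian $D\times D$ matrices with $\sum_{j,\ell}Y_{j\ell}=0$ and $\|Y_{j\ell}\|\leq R$. Put $\nu=n^{-1}\|\sum_{j,\ell}Y_{j\ell}^2\|$. For a uniformly random permutation $\pi$,
\[
\Pr\Big(\Big\|\sum_jY_{j\pi(j)}\Big\|\geq t\Big)\leq2D\exp\left(-\frac{t^2}{C(\nu+Rt)}\right).
\]
For $D\leq2d$, the norm is thus at most $C(\sqrt{\nu\log d}+R\log d)$, except with probability $d^{-3}$. We take $n=d^2$.

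The Gram matrix of the operators (\ref{F}) is a projector of rank $d^2-1$. Therefore, they form a Parseval frame of $V$, and
\[
\sum_\ell F_\ell=0,\qquad \sum_\ell F_\ell^2=\frac{d^2-1}{d}\,\I,\qquad \sum_\ell x_\ell x_\ell^T=\mathbb{I}_r.
\]
Let $h_j^T$ be the rows of $H$, so that $\sum_jh_jh_j^T=\mathbb{I}_r$. Every vector $Hz$ is constant on sets with at least $d$ elements. Hence $|h_j|\leq d^{-1/2}$.

For a fixed $z$, we have $Az=\sum_j(h_j\cdot z)F_{\pi(j)}$. The array $Y_{j\ell}=(h_j\cdot z)F_\ell$ has zero sum, $R\leq|z|/\sqrt d$, and $\nu\leq|z|^2/d$. This gives the second estimate in eq. (\ref{perm}) for each of the $N+d^2$ listed vectors, none of which depends on $\pi$.

Next, $B^*A=\sum_jx_{\pi(j)}h_j^T$. Take
\[
Y_{j\ell}=\begin{pmatrix}0&x_\ell h_j^T\\ h_jx_\ell^T&0\end{pmatrix}.
\]
This array has zero sum, and $\sum_{j,\ell}Y_{j\ell}^2=r\,\mathbb{I}_{2r}$, so $\nu=r/d^2\leq1/d$. By eq. (\ref{x}), $R\leq C\sqrt{\log d}/d$. This gives the first estimate in eq. (\ref{perm}). The total failure probability is at most $(d^2+N+1)d^{-3}<1$, so a suitable permutation exists.

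\end{document}
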